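\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[textwidth=16cm,hmarginratio=1:1]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\Ah}{\widehat A}
\newcommand{\T}{\mathbf T}
\newcommand{\G}{\mathbf G}
\newcommand{\bi}{\mathbf i}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
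\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Frac}{\operatorname{Frac}}

\title[Intersections in bosonic extensions]{Global bases and cluster
structures on intersections in bosonic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
For every symmetrizable generalized Cartan matrix and every positive
braid $b$, we show that the quantum cluster structure on $\Ah(b)$ is
independent of the word for $b$ and that its cluster monomials lie in
the global basis. We extend this structure to
$\T_v(\Ah_{\ge0})\cap\T_b(\Ah_{<0})$ for every Weyl group element $v$.
This intersection is an upper quantum cluster algebra, and it becomes a
quantum cluster algebra when the frozen variables are inverted.
Finally, we disprove the conjecture of Kashiwara--Kim--Oh--Park that all
intersections of braid translates are quantum cluster algebras. It
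already fails in type $A_2$, with $\sigma_1^2$ in place of $v$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The bosonic extension $\Ah$ of a symmetrizable Kac--Moody algebra
$\mathfrak g$ is built from copies of $U_q^-(\mathfrak g)$ indexed by
the integers. Kashiwara--Kim--Oh--Park equipped it with a global basis
and with a braid group action that permutes this basis
\cite{KKOP-global,KKOP-braid}. They conjectured that every finite
intersection of subalgebras $\T_a(\Ah_{\ge m})$ and $\T_b(\Ah_{\le n})$,
for arbitrary braids and integers, has a quantum cluster algebra
structure \cite[Conjecture~1]{KKOP-braid}. The basic examples are
\[
\Ah(a,b)=\T_a(\Ah_{\ge0})\cap\T_b(\Ah_{<0}),\qquad \Ah(b)=\Ah(1,b).
\]

For a positive braid $b$, the cluster structure on $\Ah(b)$ and its
relation to the global basis were studied in finite type in
\cite{Qin-based,Bi-ADE,KKOP-monoidal}. Bi \cite{Bi} recently
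constructed the cluster structure in every symmetrizable type. His proof
reduces to Weyl group elements by thickening a word for $b$, following
Bao--He \cite{BaoHe} and Qin \cite{Qin-analogs}. It leaves open whether
the structure depends on the word and whether the cluster monomials
belong to the global basis \cite[Remark~5.6]{Bi}.

For a Weyl group element $v$, the algebras $\Ah(v,b)$ are related to open
Richardson varieties and braid varieties. In finite type these are
cluster varieties \cite{CGGLSS,GLSS}. In Kac--Moody type, Bao--Ye
\cite{BaoYe} obtained commutative upper cluster structures by extending
M\'enard's algorithm \cite{Menard}. In type $ADE$, Bi identified the
localized quantum algebra with a quantum cluster algebra, for Richardson
varieties \cite{Bi-Richardson} and for braid varieties \cite{Bi-braid}.
In symmetric Kac--Moody type, the quantum cluster algebra is known to
embed in the corresponding Grothendieck ring; see \cite[Theorem~1.4]{Bi},
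\cite{Bi-Richardson}, and the work of Kashiwara--Kim--Oh--Park discussed
in the introduction of the latter.

We answer both questions of \cite{Bi}, extend its cluster structure to
all the algebras $\Ah(v,b)$, and show that the general conjecture is
false. The positive results rest on two constructions.

The first is an explicit formula for thickening by one letter. If
$\infty$ is a new vertex, the formula fixes $\Ah_{<0}$ and sends
$y\in\Ah_{\ge0}$ to $\T_\infty(y)$ times a power of $f_{\infty,0}$.
It commutes with the bar involution, and so it matches the global bases.
(Thickening is also used to compare canonical bases in \cite{FangHe},
for modified quantum groups.)

The second starts from the fact that $\Ah(v,b)$ is an iterated kernel of
skew derivations. We construct a cluster in which each derivation kills
all but at most one of the remaining variables. Each required mutation is
forced by the Laurent phenomenon. Unlike in \cite{Menard,BaoYe}, the
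quiver need not be followed through the process, and no Bruhat condition
on $v$ is needed.

To state the results, put $\A=\mathbb Z[q^{\pm1/2}]$ and
$\K=\mathbb Q(q^{1/2})$. Let $\G$ be the normalized global basis, and let
$\Ah_\A(a,b)$ be the $\A$-span of $\G\cap\Ah(a,b)$. For a quantum seed
$\bs$, we write $\cA_\A(\bs)\subseteq\cU_\A(\bs)$ for the cluster algebra
and the upper cluster algebra with no frozen variable inverted. The
superscript $\loc$ indicates that all frozen variables are inverted.
The Cartan matrix $C$ is symmetrizable throughout.

\begin{theorem}[Theorems~\ref{thm:word} and~\ref{thm:independence}]
Let $\bi$ be a word for a positive braid $b$. The word seed $\bs(\bi)$ is
realized by elements of $\G$, and
\[
\Ah_\A(b)=\cA_\A(\bs(\bi))=\cU_\A(\bs(\bi)).
\]
Every quantum cluster monomial belongs to $\G$. The seeds attached to
different words for $b$ are mutation equivalent inside $\Ah(b)$.
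\end{theorem}

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro-main}
Let $b$ be a positive braid and let $v$ be any element of the Weyl group.
There is a quantum seed $\bs(v,b)$, canonical up to mutation, such that
\[
\Ah_\A(v,b)=\cU_\A(\bs(v,b)),\qquad
\cU^{\loc}_\A(\bs(v,b))=\cA^{\loc}_\A(\bs(v,b)).
\]
Its cluster monomials belong to $\G$.
\end{theorem}

In symmetric type, these theorems identify the simple objects of Bi's
categories $\mathscr C^0_{\bi,v}$ with global basis elements. They also
show that the embedding of \cite[Theorem~1.4]{Bi} becomes an isomorphism
when the frozen variables are inverted (Corollary~\ref{cor:category}).
This inversion is necessary, even in type $D_4$ (Example~\ref{ex:D4}).
The restriction to Weyl group elements is necessary as well.

\begin{theorem}[Proposition~\ref{pro:infinite} and
Theorem~\ref{thm:counterexample}]
\leavevmode
\begin{enumerate}
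\item If $C$ is not of finite type, then $\Ah_{\ge0}\cap\Ah_{\le0}$
embeds in no quantum torus.
\item If $c_{12}=c_{21}=-1$, then
$\Ah\bigl(\sigma_1^2,(\sigma_2\sigma_1^2\sigma_2)^2\bigr)$ is isomorphic
neither to a quantum cluster algebra nor to an upper quantum cluster
algebra.
\end{enumerate}
\end{theorem}

The first statement is a simple growth argument. The second shows that
the conjecture cannot be repaired by restricting to finite type or by
allowing upper cluster algebras. Together they disprove it in every
indecomposable type other than $A_1$, $B_2$ and $G_2$, which we do not
discuss.

Section~\ref{sec:bosonic} lists the results that we quote.
Section~\ref{sec:insertion} compares the global bases.
Section~\ref{sec:intersections} constructs the seeds $\bs(v,b)$ and
treats independence of the word and categorification.
Section~\ref{sec:counter} contains the counterexamples.
Appendix~\ref{app} fixes our conventions on quantum seeds and proves two
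general lemmas.

\section{Bosonic extension algebras}\label{sec:bosonic}

\subsection{Braid symmetries and the global basis}

We follow the conventions of \cite{Bi}. Thus $C=(c_{ij})_{i,j\in I}$,
$(\alpha_i,\alpha_j)=d_ic_{ij}$ and $q_i=q^{d_i}$. The Weyl group is $W$,
the root lattice is $Q$, and the $\varpi_i$ are fundamental weights. We
identify an element of $W$ with its positive braid lift, and write
$\delta(b)$ for the Demazure product of a positive braid.

The $\K$-algebra $\Ah$ has generators $f_{i,m}$ of degree
$(-1)^m\alpha_i$, for $i\in I$ and $m\in\mathbb Z$. For homogeneous
elements, put
\[
[x,y]_q=xy-q^{-(\deg x,\deg y)}yx,\qquad
x\star y=q^{-(\deg x,\deg y)/2}xy.
\]
The defining relations are the quantum Serre relations for each fixed $m$
and
\begin{equation}\label{eq:relations}
[f_{i,m},f_{j,m'}]_q=\delta_{ij}\delta_{m',m+1}(1-q_i^2)\qquad(m<m').
\end{equation}
We often use the Leibniz rule
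$[x,yz]_q=[x,y]_qz+q^{-(\deg x,\deg y)}y[x,z]_q$. The subalgebras
$\Ah[m]$, $\Ah_{\ge m}$ and $\Ah_{<m}=\Ah_{\le m-1}$ are generated by the
indicated layers. The bar involution is the anti-automorphism that fixes
the generators and inverts $q^{1/2}$. With
$\mathcal F_{i,m}=q_i^{1/2}(1-q_i^2)^{-1}f_{i,m}$, the braid symmetries
are
\[
\T_if_{i,m}=f_{i,m+1},\qquad
\T_if_{j,m}=\sum_{k+l=-c_{ij}}(-q_i)^l
\mathcal F_{i,m}^{(k)}f_{j,m}\mathcal F_{i,m}^{(l)}\quad(j\ne i).
\]
For a word $\bi=(i_1,\dots,i_r)$ of a positive braid $b$ and
$\ba\in\mathbb N^r$, put
\[
p_k=\T_{i_1}\cdots\T_{i_{k-1}}f_{i_k,0},\qquad \gamma_k=\deg p_k,\qquad
P^\bi(\ba)=p_r^{a_r}\star\cdots\star p_1^{a_1}.
\]

We quote the following facts from \cite{KKOP-global,KKOP-braid}. Our
global and PBW basis elements of degree $\beta$ are $q^{-(\beta,\beta)/4}$
times those in \cite[Section~3]{Bi}.
\begin{enumerate}
\item[(B1)] Each $\Ah[m]$ is isomorphic to $U_q^-(\mathfrak g)$, and
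multiplication identifies $\Ah$ with the ordered tensor product of the
layers, in either order. It follows that $\Ah$ is a domain.
\item[(B2)] The $\T_i$ satisfy the braid relations, act on degrees by
$s_i$, and permute $\G$. The elements of $\G$ are homogeneous and
bar-invariant, and $\G$ contains bases of $\Ah_{\ge m}$ and $\Ah_{<m}$.
If $vs_i>v$, then $\T_vf_{i,m}$ lies in $\Ah[m]$ and is a nonzero multiple
of the corresponding root vector of Lusztig.
\item[(B3)] We have $\Ah_{<0}\subseteq\T_i\Ah_{<0}$ and
$\Ah_{\ge0}=\bigoplus_{n\ge0}\T_i(\Ah_{\ge0})f_{i,0}^n$.
\item[(B4)] The $P^\bi(\ba)$ form an $\A$-basis of the algebra
$\Ah_\A(b)$. For $k<l$, the element $[p_k,p_l]_q$ is a polynomial in
$p_{k+1},\dots,p_{l-1}$. The elements of $\G\cap\Ah(b)$ have the form
\[
G^\bi(\ba)\in P^\bi(\ba)+\sum_{\ba'\prec\ba}q\mathbb Z[q]P^\bi(\ba'),
\]
where $\prec$ is the right lexicographic order.
\end{enumerate}
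Hence $G^\bi(\ba)$ is the only bar-invariant element of
$P^\bi(\ba)+\sum_{\ba'}q\mathbb Z[q]P^\bi(\ba')$.

Since $f_{i,-1}=\T_if_{i,-2}$, the operator $[f_{i,-1},\cdot\,]_q$ kills
$\T_i\Ah_{\ge0}$. It sends $f_{i,0}^n$ to $(1-q_i^{2n})f_{i,0}^{n-1}$. So
it preserves $\Ah_{\ge0}$, and (B3) gives
\begin{equation}\label{eq:kernel}
\T_i\Ah_{\ge0}=\{y\in\Ah_{\ge0}\mid[f_{i,-1},y]_q=0\}.
\end{equation}

\subsection{Word seeds and reduced words}

Let $k^+$ and $k^-$ be the next and previous positions of the letter
$i_k$, with the values $\pm\infty$ if there is none. Put
\[
x_k=G^\bi\Bigl(\sum_{l\le k,\ i_l=i_k}e_l\Bigr),\qquad
\bx(\bi)=\{x_1,\dots,x_r\}.
\]
The element $x_k$ depends only on $(i_1,\dots,i_k)$ and has degree one in
$p_k$. It is declared frozen if $k^+=\infty$. The nonzero entries of the
matrix $B_\bi$ are
\[
b_{l^+l}=-1,\quad b_{l^-l}=1,\quad
b_{kl}=\begin{cases}c_{i_ki_l},&k<l<k^+<l^+,\\
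-c_{i_ki_l},&l<k<l^+<k^+.\end{cases}
\]
We write $\bs(\bi)=(\bx(\bi),B_\bi)$. If $\bi$ is a reduced word of $w$,
then $\Ah(w)\subseteq\Ah[0]$ is the quantum unipotent coordinate ring and
the $x_k$ are its normalized flag minors.

\begin{theorem}[{\cite[Theorem~7.3]{GY}; \cite{KKKO,Qin-dual,McNamara}}]
\label{thm:reduced}
If $\bi$ is a reduced word of $w$, then $\bs(\bi)$ is a quantum seed,
$\Ah_\A(w)=\cA_\A(\bs(\bi))=\cU_\A(\bs(\bi))$, and every cluster monomial
belongs to $\G$.
\end{theorem}

\subsection{Quantum minors}

Identify $\Ah[-1]$ with $U_q^-(\mathfrak g)$ and $\Ah[0]$ with its graded
dual. For dominant $\lambda$, let $\zeta_\mu\in V(\lambda)$ be the
extremal vector of weight $\mu\in W\lambda$. Let $D(\nu,\zeta)\in\Ah[0]$
send $g$ to the coefficient of $\zeta_\nu$ in $g\zeta$, and put
$D(\nu,\mu)=D(\nu,\zeta_\mu)$. For regular $\lambda$,
\begin{equation}\label{eq:bruhat}
D(w\lambda,u\lambda)\ne0\quad\Longleftrightarrow\quad u\le w;
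\end{equation}
see \cite[Lemma~9.1.4]{KKKO}.

The algebra $\Ah[-1]$ acts on $\Ah[0]$ by left multiplication modulo the
left ideal generated by the $f_{i,-1}$. If $\deg g\ne0$ and
$[g,y]_q\in\Ah[0]$, then $g\cdot y=[g,y]_q$. By
\cite[Lemma~6.1]{KKOP-global}, $f_{i,-1}$ acts in degree $\beta$ as the
transpose of right multiplication by $f_i$, multiplied by
$q^{(\alpha_i,\beta)}$ and by a nonzero constant. For homogeneous $g$ and
$\zeta$ we therefore have
\begin{equation}\label{eq:action}
g\cdot D(\nu,\zeta)\in\K^\times D(\nu,g\zeta).
\end{equation}
We need only a weak form of the usual determinantal identity.

\begin{lemma}\label{lem:determinant}
Let $\lambda=\varpi_i+s_i\varpi_i$ and $u,w\in W$. Then
$D(w\lambda,u\lambda)$ is a linear combination of
\[
D(w\varpi_i,u\varpi_i)\,D(ws_i\varpi_i,us_i\varpi_i),\qquad
D(ws_i\varpi_i,u\varpi_i)\,D(w\varpi_i,us_i\varpi_i),
\]
and the same two products in the opposite order.
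\end{lemma}

\begin{proof}
Embed $V(\lambda)$ in $V(\varpi_i)^{\otimes2}$. The weight space of weight
$u\lambda$ in the tensor square is spanned by
$\zeta_{u\varpi_i}\otimes\zeta_{us_i\varpi_i}$ and its flip, and similarly
for $w$. One of the two coordinates of $\zeta_{w\lambda}$ is nonzero, and
we use it to compute $D(w\lambda,u\lambda)$. Up to powers of $q$, matrix
coefficients of pure tensors are products of matrix coefficients.
\end{proof}

\section{Insertion and comparison of global bases}\label{sec:insertion}

\subsection{The insertion homomorphism}

Adjoin a vertex $\infty$ with $d_\infty=1$, $c_{i\infty}=-2$ and
$c_{\infty i}=-2d_i$. Let $\Ah^+\supset\Ah$ be the resulting bosonic
extension. Put $h=f_{\infty,0}$ and $n(\beta)=-(\alpha_\infty,\beta)$ for
$\beta\in Q$, so that $s_\infty\beta=\beta+n(\beta)\alpha_\infty$.

Let $S\subset\Ah^+$ be generated by $\Ah_{<0}$, $h$ and
$\T_\infty\Ah_{\ge0}$. For $x\in\Ah_{<0}$ and $y\in\Ah_{\ge0}$, we have
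$[x,h]_q=0$ and $[h,\T_\infty y]_q=\T_\infty[f_{\infty,-1},y]_q=0$. Hence
\begin{equation}\label{eq:h}
hz=q^{-n(\beta)}zh\qquad
(z\in S,\ \deg z\in\beta+\mathbb Z\alpha_\infty),
\end{equation}
and we may form $S[h^{-1}]$. Whenever $hz=q^czh$, we write
$z\odot h^N=q^{cN/2}zh^N$. This operation commutes with the bar
involution.

\begin{proposition}\label{pro:theta}
There is a graded algebra homomorphism $\theta:\Ah\to S[h^{-1}]$ that
commutes with the bar involution, is the identity on $\Ah_{<0}$, and
satisfies
\[
\theta(y)=q^{n^2/2}\,\T_\infty(y)\,h^{-n}\qquad
(y\in\Ah_{\ge0},\ n=n(\deg y)).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:h}, the displayed formula is multiplicative in $y$, and it
equals $\T_\infty(y)\odot h^{-n}$. It remains to check
\eqref{eq:relations} for $x=f_{i,m}$ and $y=f_{j,m'}$ with $m<0\le m'$.
We have
\[
[x,\theta(y)]_q=q^{n^2/2}[x,\T_\infty y]_q\,h^{-n}.
\]
This vanishes unless $i=j$ and $(m,m')=(-1,0)$. In that case
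$n=-c_{\infty i}$, and the Leibniz rule gives
\[
[x,\T_\infty y]_q=(1-q_i^2)\frac{\mathcal F_{\infty,0}^n}{[n]_q!}
\sum_{l=0}^n(-q)^lq^{-n(n-l)}\begin{bmatrix}n\\l\end{bmatrix}_q.
\]
By the $q$-binomial theorem, the sum is
\[
q^{-n^2}\prod_{k=1}^n(1-q^{2k})=q^{-n(n+1)/2}(1-q^2)^n[n]_q!.
\]
Thus $[x,\T_\infty y]_q=(1-q_i^2)q^{-n^2/2}h^n$, as required.
\end{proof}

\subsection{The comparison of bases}

Write $\bi=(\bi',\bi'')$, and let $a$ be the braid of $\bi'$. Let $b^+$ be
the braid of $\bi^+=(\bi',\infty,\bi'')$, and put
\[
\Theta=\T_a\theta\T_a^{-1},\qquad H=\T_ah.
\]
We write PBW exponents for $\bi^+$ as $(\ba,e)$, where $e$ is the exponent
of $H$. For $\ba=(\ba',\ba'')$, put $n(\ba)=n(\deg P^{\bi''}(\ba''))$.

\begin{theorem}\label{thm:bases}
For all $\ba\in\mathbb N^r$ and $e\ge0$,
\[
G^{\bi^+}(\ba,e)=\Theta\bigl(G^\bi(\ba)\bigr)\odot H^{e+n(\ba)}.
\]
In particular, $\Theta$ is injective on $\Ah(b)$, and
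\begin{equation}\label{eq:laurent}
\Ah^+_\A(b^+)[H^{-1}]=\bigoplus_{N\in\mathbb Z}\Theta(\Ah_\A(b))H^N.
\end{equation}
\end{theorem}

\begin{proof}
We first prove the formula with $P$ in place of $G$. Put
$y=P^{\bi''}(\ba'')\in\Ah_{\ge0}$ and
$x=\T_a^{-1}P^{\bi'}(\ba')\in\Ah_{<0}$. Let $n=n(\deg y)$ and
$n'=n(\deg x)$. After applying $\T_a^{-1}$, the claim reads
\[
\T_\infty(y)\star h^e\star x=\theta(y\star x)\odot h^{e+n}.
\]
By \eqref{eq:h}, both sides equal
$q^{((e+n)n'-en-(\deg y,\deg x))/2}\,\T_\infty(y)h^ex$.

For large $N$, the element $\Theta(G^\bi(\ba))\odot H^N$ thus belongs to
\[
P^{\bi^+}(\ba,N-n(\ba))+\sum_{\mathbf c}q\mathbb Z[q]P^{\bi^+}(\mathbf c).
\]
It is bar-invariant, so the formula holds for large $e$. The PBW formula
also gives $P^{\bi^+}(\ba,e)\odot H=P^{\bi^+}(\ba,e+1)$. The same
uniqueness argument yields $G^{\bi^+}(\ba,e)\odot H=G^{\bi^+}(\ba,e+1)$,
which proves the formula for all $e$.
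\end{proof}

The equality $\Ah_\A(b)=\cA_\A(\bs(\bi))$ below is Bi's theorem
\cite[Corollary~5.5]{Bi}, and the passage to degree zero is his
\cite[Proposition~5.3]{Bi}. The equality $\cA=\cU$ for word seeds goes
back to \cite{Qin-analogs}.

\begin{theorem}\label{thm:word}
For every word $\bi$ of a positive braid $b$, the pair $\bs(\bi)$ is a
quantum seed, $\Ah_\A(b)=\cA_\A(\bs(\bi))=\cU_\A(\bs(\bi))$, and every
cluster monomial belongs to $\G$.
\end{theorem}

\begin{proof}
After $r-1$ insertions we reach the word
$(i_1,\infty_1,i_2,\dots,\infty_{r-1},i_r)$. It admits no braid move or
cancellation, so it is reduced. By Theorem~\ref{thm:reduced}, it suffices
to deduce the statement for $\bi$ from that for $\bi^+$.

Grade by the coefficient of $\alpha_\infty$. The frozen variable $H$ has
degree one, and \eqref{eq:laurent} is the decomposition by degree. For a
root-homogeneous $z$ of degree $N$, put
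$z^\flat=\Theta^{-1}(z\odot H^{-N})$; here $\Theta$ is extended to
fractions. Then $G^{\bi^+}(\ba,e)^\flat=G^\bi(\ba)$. So $\flat$ maps
$\bx(\bi^+)\setminus\{H\}$ onto $\bx(\bi)$. Also, $B_\bi$ is $B_{\bi^+}$
with the row of $H$ deleted.

In any seed, $\flat$ sends a normalized monomial to the normalized
monomial in the $x^\flat$, $x\ne H$, with the same exponents. The columns
of the exchange matrix have degree zero, so compatibility is inherited.
Applying $\flat$ to the exchange relations shows that $\flat$ commutes
with mutation. Hence all cluster monomials of $\bs(\bi)$ lie in $\G$.

The algebra \eqref{eq:laurent} is generated by $H^{\pm1}$ and the
$\Theta(x^\flat)$, where $x$ runs over the cluster variables. Its
degree-zero part is therefore $\Theta(\cA_\A(\bs(\bi)))$. Finally, if
$y\in\cU_\A(\bs(\bi))$, then $\Theta(y)H^N\in\cU_\A(\bs(\bi^+))$ for large
$N$, by (S1) in the appendix. So $y\in\Ah_\A(b)$ by \eqref{eq:laurent}.
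\end{proof}

Put $\mathsf p_k=x_{k^-}^{-1}x_k$, with $x_{-\infty}=1$. Comparing leading
PBW terms by means of (B4), as in \cite[Lemma~5.2]{Bi}, gives
\begin{equation}\label{eq:cauchon}
\deg\mathsf p_k=\gamma_k,\qquad[\mathsf p_k,\mathsf p_l]_q=0\quad(k<l).
\end{equation}

\section{Quantum cluster structures on intersections}
\label{sec:intersections}

\subsection{Adapted clusters}

Fix a word $\bi$ for $b$. A \emph{cluster of $\Ah(b)$} is the set of
variables, frozen ones included, of a seed mutation equivalent to
$\bs(\bi)$. Fix a reduced word $\mathbf j=(j_1,\dots,j_m)$ of $v$, and put
\[
v_s=s_{j_1}\cdots s_{j_s},\quad \beta_s=v_{s-1}\alpha_{j_s},\quad
g_s=\T_{v_{s-1}}f_{j_s,-1},\quad R_s=R_s(b)=\Ah(v_s,b).
\]
The operator $\partial_s=[g_s,\cdot\,]_q$ has degree $-\beta_s$ and
satisfies
\[
\partial_s(yy')=\partial_s(y)y'+\psi_s(y)\partial_s(y'),\qquad
\psi_s(y)=q^{(\beta_s,\deg y)}y.
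\]
When $s$ is fixed, we drop it from $\partial_s,\psi_s,\beta_s$ and put
$t=q^{(\beta,\beta)}$. When we append a letter $i$ to $\bi$, we write
$b'=b\sigma_i$ and $p=\T_bf_{i,0}$, so that
$\Ah(b')=\bigoplus_n\Ah(b)p^n$.

\begin{lemma}\label{lem:derivation}
The operator $\partial_s$ preserves $R_{s-1}$, and its kernel there is
$R_s$. On $R_{s-1}(b')$ it does not raise the degree in $p$.
\end{lemma}

\begin{proof}
By (B2) and (B3), $g_s\in\Ah[-1]\subseteq\T_b\Ah_{<0}$. So $\partial_s$
preserves $\T_b\Ah_{<0}$, and the first claim follows by applying
$\T_{v_{s-1}}$ to \eqref{eq:kernel}. For the second, note that
$\partial_sp\in\T_b\Ah_{<0}$ by \eqref{eq:relations}, and that the powers
of $p$ are linearly independent over $\T_b\Ah_{<0}$ by (B1).
\end{proof}

For a subset $V$ of a cluster, $\cT_V$ denotes the quantum torus that it
generates over $\K$. A \emph{monomial} is a nonzero scalar multiple of a
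Laurent monomial.

\begin{definition}
Let $\bx$ be a cluster of $\Ah(b)$, and put $V_s=\bx\cap R_s$. We call
$\bx$ \emph{adapted} to $\mathbf j$ if, for each $s\ge1$, either
$V_s=V_{s-1}$, or $V_{s-1}=V_s\sqcup\{x\}$ with
$\partial_sx\in\Frac\cT_{V_s}$.
\end{definition}

\begin{lemma}\label{lem:adapted}
Let $\bx$ be adapted. For each $s$ the following hold.
\begin{enumerate}
\item[(a)] $R_s=\Ah(b)\cap\cT_{V_s}$.
\item[(b)] Every central monomial of degree zero in $\cT_{V_s}$ is a
scalar. Consequently, a nonzero homogeneous element of $\cT_{V_s}$ that
commutes up to a scalar with each element of $V_s$ is a monomial.
\item[(c)] If $V_{s-1}=V_s\sqcup\{x\}$, then $M=\partial x$ is a monomial
in $V_s$. Put $\xi=(1-t)^{-1}Mx^{-1}$. For a monomial $N$ in $V_{s-1}$ in
which $x$ has exponent $e$,
\begin{equation}\label{eq:xi}
\xi N=t^{-e}\psi(N)\xi,\qquad \partial N=[\xi,N]_q=(1-t^e)\xi N.
\end{equation}
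\end{enumerate}
\end{lemma}

\begin{proof}
For $s=0$, part (a) is the Laurent phenomenon. By compatibility, a central
monomial $N$ involves only frozen variables. So it is a multiple of
$\prod_k\mathsf p_k^{a_k}$. If $\deg N=0$ and $k$ is maximal with
$a_k\ne0$, then \eqref{eq:cauchon} gives
$\mathsf p_kN=q^{-a_k(\gamma_k,\gamma_k)}N\mathsf p_k$, a contradiction.
This proves the first claim of (b). The second follows by considering the
ratio of two terms.

Let $s\ge1$. By induction, $\cT_{V_{s-1}}$ is an Ore localization of
$R_{s-1}$, so $\partial$ extends to it. If $V_s=V_{s-1}$, then
$\partial=0$ and there is nothing to prove. Otherwise $M$ is a nonzero
element of $\cT_\bx\cap\Frac\cT_{V_s}=\cT_{V_s}$. Let $N$ be a monomial in
$V_s$, and write $xN=\mu Nx$. Applying $\partial$ gives
\[
MN=\mu\,\psi(N)M.
\]
If $N$ is central of degree zero in $\cT_{V_s}$, this forces $\mu=1$, and
$N$ is a scalar by induction. This proves (b).

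The same identity now shows that $M$ is a monomial and that
$\xi N=\psi(N)\xi$. Take $N=M$. Since $x$ is a multiple of $\xi^{-1}M$, we
obtain $\xi x=t^{-1}\psi(x)\xi$. Thus the skew derivations $\partial$ and
$[\xi,\cdot\,]_q$ agree on $V_{s-1}$, which proves (c). By \eqref{eq:xi},
the kernel of $\partial$ on $\cT_{V_{s-1}}$ is $\cT_{V_s}$. This proves
(a).
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:step}
Let $\bx$ be an adapted cluster of $\Ah(b)$, and put $V=V_{s-1}$. Suppose
that a cluster of $\Ah(b')$ is adapted to $(j_1,\dots,j_{s-1})$ and meets
$R_{s-1}(b')$ in $V\sqcup\{z\}$, where $z$ has degree one in $p$. Then one
of the following holds.
\begin{enumerate}
\item[(i)] $V=V_s$, and $\partial z$ is zero or a monomial in $V$.
\item[(ii)] $V=V_s\sqcup\{x\}$ and $\partial z=0$.
\item[(iii)] $V=V_s\sqcup\{x\}$, the variable $x$ is mutable in the cluster
of $\Ah(b')$, its column is supported in $V_s\cup\{z\}$, and
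$b_{zx}=\pm1$. Its mutation $x'$ has degree one in $p$, lies in $R_s(b')$,
and satisfies $\partial z=Kx'$ for a monomial $K$ in $V_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\xi$ from Lemma~\ref{lem:adapted}(c), or put $\xi=0$ if $V=V_s$. Then
$\partial'=\partial-[\xi,\cdot\,]_q$ is a skew derivation of
$\cT_{V\cup\{z\}}$ that vanishes on $\cT_V$. By Lemma~\ref{lem:derivation},
$\partial'z=\eta+\eta_1z$ with $\eta,\eta_1\in\cT_V$. For a monomial $N$ in
$V$, write $zN=\mu Nz$ and apply $\partial'$. This gives
\[
\eta N=\mu\,\psi(N)\eta,\qquad \eta_1N=\psi(N)\eta_1.
\]
The second identity extends by linearity to $N=\eta_1$, which has degree
$-\beta$. So $\eta_1^2=t^{-1}\eta_1^2$ and $\eta_1=0$. By the first
identity and Lemma~\ref{lem:adapted}(b), $\eta$ is zero or a monomial.
Thus
\[
\partial z=\kappa\,\xi z+\eta,\qquad
\text{where }[\xi,z]_q=\kappa\,\xi z\text{ with }\kappa\in\K.
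\]
If $V=V_s$, we are in case (i). Assume that $V=V_s\sqcup\{x\}$.

Suppose that $\kappa=0$. Applying $\partial'$ to $\xi z=\psi(z)\xi$ gives
$\xi\eta=t^2\psi(\eta)\xi$. If $\eta\ne0$, then $x$ has exponent $-2$ in
the monomial $\eta=\partial z\in\Ah(b')$, by \eqref{eq:xi}. This
contradicts (S2). So we are in case (ii).

Suppose that $\kappa\ne0$. Then $\partial z$ has a term containing
$x^{-1}$. By (S1), $x$ is mutable, and the component of $\partial z$ of
$x$-degree $-1$ equals $Kx'$ for a Laurent polynomial $K$. By (S2), this
component has at least two terms, so it is all of $\partial z$. Its Newton
polytope is a segment whose endpoints have $z$-exponents $0$ and $1$, so
the segment has lattice length one. Hence $K$ is a monomial, and the
column of $x$ is the difference of the endpoints. In particular
$x'\in R_{s-1}(b')$, by Lemma~\ref{lem:adapted}(a), and
\[
x'x=M_1z+M_2,\qquad\text{with $K,M_1,M_2$ monomials in }V_s.
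\]
Applying $\partial$ gives $\partial(x')x+\psi(x')M=\psi(M_1)Kx'$. Thus
$\partial(x')x\in\cT_{V_s}x'$. In the mutated cluster, $x$ has two terms
with different $z$-exponents, while $\cT_{V_s}x'$ does not involve $z$.
So $\partial x'=0$ by (S2), and we are in case (iii).
\end{proof}

\begin{proposition}\label{pro:existence}
Adapted clusters exist. More precisely, if $\bx$ is an adapted cluster of
$\Ah(b)$, then $\Ah(b')$ has an adapted cluster that meets $R_m(b')$ in
$V_m$ or in $V_m\sqcup\{z\}$, where $z$ has degree one in $p$.
\end{proposition}

\begin{proof}
The columns of $B_\bi$, extended by zero, are columns of $B_{(\bi,i)}$.
Therefore
\begin{equation}\label{eq:append}
\bx\sqcup\{x_{r+1}\}\text{ is a cluster of $\Ah(b')$ for every cluster
$\bx$ of }\Ah(b).
\end{equation}
This proves the second claim for $m=0$. We now induct on $m$. If the
cluster obtained for $m-1$ meets $R_{m-1}(b')$ in $V_{m-1}$, it is already
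adapted to $\mathbf j$. The same holds in cases (i) and (ii) of
Lemma~\ref{lem:step}.

In case (iii), mutate at $x$. For $s<m$, this replaces $x$ by $x'$ among
the variables in $R_s(b')$, and leaves the skew field that they generate
unchanged. So the new cluster is still adapted to $(j_1,\dots,j_{m-1})$.
It meets $R_m(b')$ in $V_m\sqcup\{x'\}$, and $\partial z=Kx'$. Hence it is
adapted to $\mathbf j$. The first claim follows by induction on $\ell(b)$.
\end{proof}

We define $\bs(v,b)$ to be the restriction of an adapted seed to $V_m$.
Theorem~\ref{thm:word} and Lemmas~\ref{lem:adapted}(a)
and~\ref{lem:restriction} give
\begin{equation}\label{eq:upper}
\Ah_\A(v,b)=\cU_\A(\bs(v,b)).
\end{equation}

\subsection{Normal elements and the number of variables}

Call the step $s$ \emph{effective} if $R_s\ne R_{s-1}$. Thus
$\ell(b)-|V_m|$ is the number of effective steps. Put $u_0=1$. Put
$u_s=s_{\beta_s}u_{s-1}$ if $s$ is effective, and $u_s=u_{s-1}$ otherwise.
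Let $w$ be the image of $b$ in $W$.

\begin{lemma}\label{lem:normal}
For dominant $\lambda$, there are nonzero elements $D^s_\lambda\in R_s$
such that
\begin{equation}\label{eq:normal}
\deg D^s_\lambda=u_s\lambda-w\lambda,\qquad
D^s_\lambda\,y=q^{-(u_s\lambda+w\lambda,\deg y)}\,y\,D^s_\lambda
\quad(y\in R_s).
\end{equation}
They are unique up to scalars, and are monomials in the frozen variables
of $\bs(v_s,b)$. If $s$ is effective, one may take
$D^s_\lambda=\partial_s^nD^{s-1}_\lambda$ with
$n=\langle\beta_s^\vee,u_{s-1}\lambda\rangle$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:adapted}(b), an element satisfying \eqref{eq:normal} is a
monomial and is unique up to a scalar. It commutes with all elements of
degree zero, so by compatibility it involves no mutable variable.

Put $D^0_\lambda=\prod_k\mathsf p_k^{\langle\alpha_{i_k}^\vee,\lambda\rangle}$,
which is a multiple of a product of frozen variables. With
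$w_k=s_{i_1}\cdots s_{i_k}$, its $k$th factor has degree
$w_{k-1}\lambda-w_k\lambda$. By \eqref{eq:cauchon}, its commutation
exponent with $\mathsf p_l$ is
\[
(w_l\lambda-w\lambda,\gamma_l)-(\lambda-w_{l-1}\lambda,\gamma_l)
=-(\lambda+w\lambda,\gamma_l).
\]
This settles $s=0$, and an ineffective step changes nothing. Let $s$ be
effective, and let $n\ge0$ be the exponent of $x$ in $D^{s-1}_\lambda$.
Compute the commutation factor of $\xi$ and $D^{s-1}_\lambda$ from
\eqref{eq:xi} and from \eqref{eq:normal}. Comparing the results gives
$n(\beta,\beta)=2(\beta,u_{s-1}\lambda)$. By \eqref{eq:xi},
$\partial^nD^{s-1}_\lambda$ is a nonzero multiple of $\xi^nD^{s-1}_\lambda$.
It lies in $R_s$ and satisfies \eqref{eq:normal}.
\end{proof}

In the notation of Section~\ref{sec:insertion}, we have
$g_s\in\T_a\Ah_{<0}$. So $\Theta(g_s)=g_s$ and $\partial_sH=0$, and
induction on $s$ gives
\begin{equation}\label{eq:insert-v}
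R_s(b^+)=\Ah^+(b^+)\cap\bigoplus_N\Theta(R_s(b))H^N.
\end{equation}

\begin{proposition}\label{pro:rank}
\leavevmode
\begin{enumerate}
\item[(a)] All steps are effective if and only if $v\le\delta(b)$.
\item[(b)] For all $v$ and $b$, there is a positive braid $c$ such that
$v\le\delta(bc)$ and $\bs(v,bc)=\bs(v,b)$, for suitable adapted clusters.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (a) together with the inequality $u_m\le\delta(b)$. By
\eqref{eq:insert-v}, insertion does not change the effective steps. By the
subword criterion, it does not change the set of $u\in W$ below
$\delta(b)$. So we may assume that $b=w$ is reduced.

Then $D^0_\lambda$ is a multiple of $D(w\lambda,\lambda)$. Extremal weight
spaces are lines, so \eqref{eq:action} gives
\begin{equation}\label{eq:minors}
D^s_\lambda\in\K^\times D(w\lambda,u_s\lambda).
\end{equation}
Take $\lambda$ regular. Then $u_m\le w$ by \eqref{eq:bruhat}. If all steps
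are effective, then $u_m=v$. Conversely, let $v\le w$, and suppose that the
steps before $s$ are effective. For
$n=\langle\alpha_{j_s}^\vee,\lambda\rangle>0$, the vector
$g_s^n\zeta_{v_{s-1}\lambda}$ is a nonzero multiple of $\zeta_{v_s\lambda}$,
by (B2). So $\partial_s^nD^{s-1}_\lambda$ is a nonzero multiple of
$D(w\lambda,v_s\lambda)\ne0$, and $s$ is effective.

For (b), let $c$ be the ordered product of the $\sigma_{j_s}$ over the
ineffective steps. Its image in $W$ is $u_m^{-1}v$, so $v\le\delta(bc)$.
By Proposition~\ref{pro:existence}, we may choose $\bs(v,bc)$ to contain
$V_m$. By (a), it has $\ell(b)+\ell(c)-m=|V_m|$ variables. Since
$\Ah(bc)\cap\Frac\Ah(b)=\Ah(b)$ by (B4), the two seeds have the same upper
cluster algebra. They are equal by Lemma~\ref{lem:restriction}.
\end{proof}

\subsection{Independence of choices}

\begin{lemma}\label{lem:frozen}
Let $\mathbf t$ be a quantum seed with variables in $\G$ and
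$\cU_\A(\mathbf t)=\Ah_\A(v,b)$. Then $V_m$ contains the frozen variables
of $\mathbf t$.
\end{lemma}

\begin{proof}
Such a variable $z$ is normal in $R_m$, and it is irreducible by (S2). For
$y\in V_m$, write $zy=y^*z$ with $y^*\in R_m$. Comparing Newton polytopes
in $\cT_{V_m}$ shows that $y^*$ is a multiple of $y$. By
Lemma~\ref{lem:adapted}(b), $z$ is a monomial in $V_m$. Its exponents are
nonnegative, so it is a multiple of a single variable. Both lie in $\G$,
so they are equal.
\end{proof}

\begin{proposition}\label{pro:unique}
Let $\bs'$ be mutation equivalent to $\bs(\bi)$. Let $V'\subset R_m$ be a
set of $|V_m|$ variables of $\bs'$. Then $\bs'|_{V'}$ is mutation
equivalent to $\bs(v,b)$.
\end{proposition}

\begin{proof}
We have $\Ah(b)\cap\cT_{V'}\subseteq\Ah(b)\cap\Frac\cT_{V_m}=R_m$.
Suppose that some $y\in R_m$ involves a variable of $\bs'$ outside $V'$.
Then the powers of $y$ are linearly independent over $\cT_{V'}$, so $R_m$
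has Gelfand--Kirillov dimension greater than $|V_m|$. This contradicts
$R_m\subseteq\cT_{V_m}$. Hence $\cU_\A(\bs'|_{V'})=\Ah_\A(v,b)$.

By Lemma~\ref{lem:frozen}, the adapted cluster $\bx$ contains the set $F$
of frozen variables of $\bs'|_{V'}$. By (S3), it is reached from $\bs'$ by
mutations outside $F$. The exchange matrix has no nonzero entry between
$V'\setminus F$ and the complement of $V'$. These mutations preserve this
property, and those outside $V'$ do not affect the restricted seed. So
$\bx$ contains a cluster of $\bs'|_{V'}$. That cluster lies in
$\bx\cap R_m=V_m$ and hence equals $V_m$.
\end{proof}

\begin{theorem}\label{thm:independence}
If $\bi$ and $\bi'$ represent the same positive braid, then $\bs(\bi)$ and
$\bs(\bi')$ are mutation equivalent inside $\Ah(b)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:restriction}, it suffices to find a common cluster. For
the two sides of a braid relation, we use the known fact that all reduced
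words of the longest element in finite type give the same quantum cluster
structure \cite[Proposition~3.3]{FHOO}, \cite[Proposition~4.5]{LeeOh},
\cite{Qin-based}. It remains to add a letter $j$ to both words, on the
right or on the left.

On the right, the new variable is a multiple of $D^0_{\varpi_j}$ and lies
in $\G$. By Lemma~\ref{lem:normal}, it is the same for both words. So
\eqref{eq:append} provides a common cluster.

On the left, take $v=s_j$, so that $\Ah(v,\sigma_jb)=\T_j\Ah(b)$. We claim
that the word $(j,\bi)$ has an adapted cluster with $V_1=\T_j\bx(\bi)$.
This is clear if $\bi$ is empty. Appending a letter enlarges $V_1$ by at
most one variable, by Proposition~\ref{pro:existence}. By
Lemma~\ref{lem:frozen}, that variable is $\T_jx_{r+1}$. This proves the
claim.

The one variable outside $V_1$ is the frozen variable $D$ proportional to
$D^0_{\varpi_j}$, since $\partial_1D\ne0$ by Lemma~\ref{lem:normal}. The
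restriction to $V_1$ is $\T_j\bs(\bi)$, by Lemma~\ref{lem:restriction}.
Mutating it, we find that $\T_j\bx(\bi')\sqcup\{D\}$ is a cluster for both
$(j,\bi)$ and $(j,\bi')$.
\end{proof}

\subsection{Localization at the frozen variables}

\begin{theorem}\label{thm:main}
Let $b$ be a positive braid and $v\in W$. The mutation class of $\bs(v,b)$
depends only on $v$ and $b$, and its cluster monomials belong to $\G$.
Moreover,
\[
\Ah_\A(v,b)=\cU_\A(\bs(v,b)),\qquad
\cU^{\loc}_\A(\bs(v,b))=\cA^{\loc}_\A(\bs(v,b)).
\]
If $v\le\delta(b)$, the seed has $\ell(b)-\ell(v)$ variables.
\end{theorem}

\begin{proof}
Cluster monomials of a restricted seed are cluster monomials of the
original seed. In view of the preceding results, only the second equality
remains. Let $B(v,b)$ be the principal part of the exchange matrix. By
Lemma~\ref{lem:sink}, it suffices to show that $B(v,b)$ is sink-recurrent.

By Proposition~\ref{pro:rank}(b), we may assume that $v\le\delta(b)$. By
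\eqref{eq:insert-v} and Proposition~\ref{pro:unique}, the operation $\flat$
turns $\bs(v,b^+)$ into a seed mutation equivalent to $\bs(v,b)$. It only
deletes the frozen variable $H$. So we may assume that $b$ is reduced, and
we induct on its length, starting from the empty seed.

Let $v\le w'=ws_i$ with $w<w'$, and let $u$ be the shorter of $v$ and
$vs_i$. Then $u\le w$ and $us_i\le w'$. We treat $B(u,w')$ and
$B(us_i,w')$ together. Choose a reduced word of $us_i$ ending in $i$. By
Propositions~\ref{pro:existence} and~\ref{pro:rank}(a),
Lemma~\ref{lem:step} applies to its last step. Thus $\bs(u,w')$ has
variables $V\sqcup\{z\}$. Its restriction to $V$ is $\bs(u,w)$, by
Lemma~\ref{lem:restriction}. With $\lambda=\varpi_i+s_i\varpi_i$, put
\[
D=D(w\varpi_i,u\varpi_i),\qquad D'=D(w'\varpi_i,u\varpi_i),\qquad
\Pi=D(w\lambda,u\lambda)=D(w'\lambda,u\lambda).
\]
By \eqref{eq:minors}, $D$ and $\Pi$ are frozen monomials of $\bs(u,w)$,
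while $D'$ and $\Pi$ are frozen monomials of $\bs(u,w')$.

The monomial $\mathsf p=D^{-1}D'$ has degree $\gamma=w\alpha_i$. By
\eqref{eq:normal}, $\mathsf pN=q^{(\gamma,\deg N)}N\mathsf p$ for
$N\in\cT_V$. Since $(\gamma,\gamma)\ne0$, the monomial $\mathsf p$ involves
$z$. So $z$ occurs in $D'$ and is frozen. It also follows that a monomial
of degree zero commutes with $\mathsf p$ only if it does not involve $z$.
Apply this to $\hat y$, where $y$ is mutable and $b_{zy}\ne0$. Since $D'$
commutes with $\hat y$, the monomial $D$ does not. Thus $y$ occurs in $D$.

By Lemma~\ref{lem:determinant} and \eqref{eq:action}, $\Pi$ is a linear
combination of $D\,\partial D'$, $D'\partial D$ and the opposite products.
By Lemmas~\ref{lem:adapted} and~\ref{lem:step} and by (S2), the derivative
of a variable has no negative exponents, except possibly for $x$ in case
(iii). So a variable that is killed by $\partial$ and occurs in $D$ or $D'$
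must occur in $\Pi$. This has two consequences. First, $\partial z\ne0$,
which excludes case (ii). Second, the only mutable variable whose column
can involve $z$ is $x$, in case (iii).

In case (i) we therefore have $B(u,w')=B(us_i,w')=B(u,w)$, and induction
applies.

In case (iii) the last step is effective for $w$, so $us_i\le w$. Let
$y\ne x$ be mutable. By \eqref{eq:xi},
$\hat y\,\xi=t^{b_{xy}}\xi\,\hat y$. The exponent of $y$ in $\xi$ is
nonnegative, so compatibility gives $b_{xy}\ge0$. Deleting $x$ from
$B(u,w')$ gives $B(u,w)$. Deleting $x$ and its neighbors gives
$B(us_i,w)$. Hence $B(u,w')$ is sink-recurrent.

Finally, $\bs(us_i,w')$ is obtained by mutating at $x$ and removing $z$.
The mutation does not change the entries between the other mutable
variables, and it replaces $b_{zy}=0$ by $[b_{zx}]_+b_{xy}$. So
$B(us_i,w')$ equals $B(u,w)$ or $B(us_i,w)$, according to the sign of
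$b_{zx}$. Both are sink-recurrent by induction.
\end{proof}

\subsection{Monoidal categorification}

Let $C$ be symmetric, with $d_i=1$, and let $v\le\delta(b)$. Let
$\widetilde w$ be the element given by the fully thickened word, and let
$H_1,\dots,H_{r-1}$ be the inserted frozen variables. The category
$\mathscr C_{\widetilde w,v}$ consists of the quiver Hecke modules in
$\mathscr C_{\widetilde w}$ whose right supports lie in the cone spanned by
$\Delta^+\cap v\Delta^+$. Bi's category $\mathscr C^0_{\bi,v}$ is obtained
by inverting the modules corresponding to the $H_k$ and taking degree zero
in the new roots.

We use two results of \cite[Lemma~5.8 and Theorem~5.11]{Bi}. First,
$K_{0,\A}(\mathscr C^0_{\bi,v})$ is the degree-zero part of
$K_{0,\A}(\mathscr C_{\widetilde w,v})[H_1^{-1},\dots,H_{r-1}^{-1}]$, and
its simple classes are the degree-zero products of a simple class with a
monomial in the $H_k$. Second, this ring contains the
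$\ell(b)-\ell(v)$ variables of the Bao--Ye--M\'enard seed $\bs(v,\bi)$,
which is a restriction of a seed mutation equivalent to $\bs(\bi)$.

\begin{corollary}\label{cor:category}
There is an isomorphism
\[
K_{0,\A}(\mathscr C^0_{\bi,v})\cong\Ah_\A(v,b)=\cU_\A(\bs(v,\bi))
\]
that matches the simple classes with $\G\cap\Ah(v,b)$, up to powers of
$q^{1/2}$. Inverting the frozen variables gives
$\cA^{\loc}_\A(\bs(v,\bi))$. The structure constants of $\G\cap\Ah(b)$ lie
in $\mathbb N[q^{\pm1/2}]$.
\end{corollary}

\begin{proof}
Simple modules correspond to the upper global basis \cite{VV}. The right
support of a simple module $L$ consists of the $\beta$ such that
$U_q^-(\mathfrak g)_{-\beta}$ acts nontrivially on $[L]$. The algebra
$U_q^-$ is the product of $U_q^-\cap\T_vU_q^-$ and the subalgebra generated
by the $g_s$ \cite{Kimura}. The degrees of the first factor are negatives
of sums of roots in $\Delta^+\cap v\Delta^+$, and no $\beta_s$ lies in the
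cone spanned by these roots. So the support condition says exactly that
all the $g_s$ kill $[L]$. Hence
$K_{0,\A}(\mathscr C_{\widetilde w,v})$ is $\Ah_\A(v,\widetilde w)$ for the
enlarged Cartan matrix.

Now perform the insertions from left to right, and apply
Theorem~\ref{thm:bases} and \eqref{eq:insert-v}. This gives the isomorphism
and matches the bases. By Proposition~\ref{pro:unique}, $\bs(v,\bi)$ is
mutation equivalent to $\bs(v,b)$, so Theorem~\ref{thm:main} applies to it.
Positivity follows from the case $v=1$.
\end{proof}

\begin{example}[The frozen variables must be inverted]\label{ex:D4}
Take type $D_4$ with central vertex $0$. Let $\bi=(0,1,2,3,0,1,2,3,0)$ and
$v=s_1s_2s_3$. The seed $\bs(v,\bi)$ is obtained by mutating at the
positions $2,3,4$ and removing $6,7,8$. Its mutable positions are $1$ and
$5$. With $f=e_2+e_3+e_4$, their columns are
\[
2e_5-f\qquad\text{and}\qquad-2e_1+f-e_9.
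\]
Give degree $3$ to the positions $1,5$, degree $2$ to $2,3,4$, and degree
$0$ to $9$. Outside row $9$, each mutation only changes the sign of the
matrix. So every mutable cluster variable has degree $3$, and the
degree-zero part of $\cA_\A(\bs(v,\bi))$ is $\A[x_9]$. By (S1), however,
the usual Kronecker element
\[
\bx^{-e_1+e_5}+\bx^{-e_1-e_5+f}+\bx^{e_1-e_5+e_9}
\]
lies in $\cU_\A(\bs(v,\bi))$, and it has degree zero. Thus the embedding
of \cite[Theorem~1.4]{Bi} is not surjective here.
\end{example}

\section{Intersections without a cluster structure}\label{sec:counter}

\begin{proposition}\label{pro:infinite}
If $C$ is not of finite type, then $\Ah_{\ge0}\cap\Ah_{\le0}$ embeds in no
quantum torus, of finite or infinite rank.
\end{proposition}

\begin{proof}
This algebra is $\Ah[0]$. It is finitely generated, so its image would lie
in a quantum torus of finite rank. But it contains $\Ah(w)$, which has
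Gelfand--Kirillov dimension $\ell(w)$, for every element $w$ of the
infinite group $W$.
\end{proof}

\subsection{An algebra of invariants in type \texorpdfstring{$A_2$}{A2}}

Assume that $c_{12}=c_{21}=-1$. Put $b=(\sigma_2\sigma_1^2\sigma_2)^2$ and
$R=\Ah(\sigma_1^2,b)$. Applying \eqref{eq:kernel} twice gives
\[
R=\{y\in\Ah(b)\mid[f_{1,-1},y]_q=[f_{1,0},y]_q=0\}.
\]
We may therefore work in the bosonic extension of type $A_2$. We write $q$
for $q_1=q_2$ and rescale the form accordingly.

Let $\tau$ interchange the indices $1$ and $2$, and put
$\phi=\T_2\T_1\tau$. Since $\T_2\T_1f_{2,m}=f_{1,m}$, the automorphism
$\phi$ fixes each $f_{1,m}$. Also $\T_b=\phi^4$. The PBW generators of $b$
are $\su_0,\sv_0,\dots,\su_3,\sv_3$, where
\[
\su_k=\phi^k(f_{2,0}),\qquad
\sv_k=\phi^k(\T_2f_{1,0})=\phi^{k+1}(f_{2,-1}).
\]
Their degrees are $\alpha_2$ and $\alpha_1+\alpha_2$ for even $k$, and
$-\alpha_1-\alpha_2$ and $-\alpha_2$ for odd $k$. The operators
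\[
E=\frac{q^{1/2}}{1-q^2}[f_{1,-1},\cdot\,]_q,\qquad
F=\frac{q^{1/2}}{1-q^2}[\,\cdot\,,f_{1,0}]_q
\]
commute with $\phi$ and satisfy
\[
E(yz)=E(y)z+q^{(\alpha_1,\deg y)}yE(z),\qquad
F(yz)=yF(z)+q^{-(\alpha_1,\deg z)}F(y)z.
\]
The formula for $\T_2f_{1,0}$ and the defining relations give
\[
E\su_k=0,\quad E\sv_k=\su_k,\quad F\su_k=\sv_k,\quad F\sv_k=0,\quad
\su_k\sv_k=q^{-1}\sv_k\su_k.
\]

Let $k<l$. Put $\mu=q^{-(\deg\sv_k,\deg\su_l)}$ and
$\epsilon=\delta_{l,k+1}(1-q^2)$. Since $\su_j\in\T_2\Ah_{\ge0}$ for $j>0$,
we have
$[\sv_k,\su_l]_q=\phi^{k+1}[f_{2,-1},\su_{l-k-1}]_q=\epsilon$ by
\eqref{eq:kernel}. Applying $E$, $F$ and $EF$ to this relation yields
\begin{equation}\label{eq:uv}
\begin{aligned}
\sv_k\su_l&=\mu\,\su_l\sv_k+\epsilon,&
\su_k\su_l&=\mu q^{-1}\su_l\su_k,\\
\sv_k\sv_l&=\mu q^{-1}\sv_l\sv_k,\qquad&
\su_k\sv_l&=\mu\,\sv_l\su_k+\mu(q^{-1}-q)\su_l\sv_k-q\epsilon.
\end{aligned}
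\end{equation}
Put
\[
\pi_{kl}=\su_k\sv_l-q^{-1}\sv_k\su_l,\qquad X=\pi_{02},\qquad Y=\pi_{13},
\qquad\omega=\alpha_1+2\alpha_2.
\]
Then $\deg X=\omega$, $\deg Y=-\omega$, and the other four $\pi_{kl}$ have
degree zero. All six are killed by $E$ and $F$, and
$(\alpha_1,\omega)=0$. So they lie in $R$.

\begin{lemma}\label{lem:invariants}
The degrees of $R$ lie in $\mathbb Z\omega$. For $n>0$, we have
$R_{n\omega}\subseteq RX$ and $R_{-n\omega}\subseteq RY$. There is a nonzero
$D\in R$ with $Dy=q^{-4n}yD$ for all $n\in\mathbb Z$ and $y\in R_{n\omega}$.
\end{lemma}

\begin{proof}
Let $R'$ be the kernel of $E$ on the part of $\Ah(b)$ whose degrees are
orthogonal to $\alpha_1$. For homogeneous $y\in R$ we have
\[
[y,f_{1,0}]_q=(1-q^{-2(\alpha_1,\deg y)})\,yf_{1,0}.
\]
The left side lies in $\Ah(b)$, whereas $f_{1,0}=\T_bf_{1,0}$ is the last
PBW generator of $b\sigma_1$. So both sides vanish, and $R\subseteq R'$.

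Filter $\Ah_\A(b)$ by the total degree in the eight generators. By
\eqref{eq:uv}, each piece has a finite basis of PBW monomials. At
$q^{1/2}=1$ the algebra becomes a polynomial ring, and $E$ becomes
$\sum_k\su_k\,\partial/\partial\sv_k$. The weight-zero kernel of this
operator is the ring of $SL_2$-invariants of four vectors. It is generated
by the six determinants, which are the images of the $\pi_{kl}$. In each
filtered piece, specialization can only increase the dimension of a kernel
and decrease that of a span. Hence $R'$ is spanned by the ordered
monomials in the $\pi_{kl}$, for any fixed order. Thus $R=R'$, and putting
$X$ or $Y$ last proves the first two claims.

Take $D=D^0_{\varpi_2}$. It has degree zero, since $b$ maps to $1\in W$.
Lemma~\ref{lem:normal} with $v=s_1$ gives $ED=0$. So $D\in R$, and
\eqref{eq:normal} gives the commutation rule.
\end{proof}

\begin{lemma}\label{lem:three}
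The elements $X^2Y$, $XYX$ and $YX^2$ are linearly independent.
\end{lemma}

\begin{proof}
Divide the generators with odd index by $1-q^2$. By \eqref{eq:uv}, the PBW
monomials in the new generators span an $\A$-subalgebra. At $q^{1/2}=1$,
its relations become $[\sv_k,\su_{k+1}]=1$ and $[\su_k,\sv_{k+1}]=-1$, with
all other pairs commuting. The specialized algebra acts on
$\mathbb Q[\su_0,\sv_0,\su_2,\sv_2]$ by
\[
\su_1=-\partial_{\sv_0}-\partial_{\sv_2},\quad
\sv_1=\partial_{\su_0}+\partial_{\su_2},\quad
\su_3=-\partial_{\sv_2},\quad \sv_3=\partial_{\su_2}.
\]
Here $X$ acts as the determinant $\su_0\sv_2-\sv_0\su_2$, and the rescaled
$Y$ acts as
$\partial_{\su_0}\partial_{\sv_2}-\partial_{\sv_0}\partial_{\su_2}$. By
Cayley's identity, the latter sends $X^n$ to $n(n+1)X^{n-1}$. So the three
elements send $X^n$ to $X^{n+1}$ multiplied by
\[
n(n+1),\qquad(n+1)(n+2),\qquad(n+2)(n+3).
\]
These polynomials in $n$ are linearly independent.
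\end{proof}

\subsection{The obstruction}

By (B4), the units of $R$ are scalars. So no frozen variable could be
inverted in a cluster structure on $R$.

\begin{theorem}\label{thm:counterexample}
There is no quantum seed $\bs$, of finite or infinite rank, such that $R$
is isomorphic to an algebra lying between $\K\otimes\cA_\A(\bs)$ and
$\K\otimes\cU_\A(\bs)$.
\end{theorem}

\begin{proof}
Suppose that there is one, and let $x$ be a cluster variable. By
Lemma~\ref{lem:invariants}, $Dx=x^*D$, where $x^*$ is obtained by
multiplying the component of $x$ of degree $n\omega$ by $q^{-4n}$.
Comparing Newton polytopes shows that $x^*$ is a multiple of $x$. So $x$ is
homogeneous.

If $x$ has degree $n\omega$ with $n>0$, then $x\in RX$. Cluster variables
are irreducible by (S2), so $x$ is a scalar multiple of $X$. Likewise, if
$n<0$, it is a scalar multiple of $Y$.

Every cluster contains a variable of nonzero degree, since its torus
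contains $X$. By Lemma~\ref{lem:three}, $X$ and $Y$ do not commute up to a
scalar. So there is exactly one such variable $x$, of degree $\pm\omega$.
An element of $R$ of the opposite degree involves $x^{-1}$. Hence $x$ is
mutable, and $x'$ has the opposite degree. After mutating if necessary, we
may assume that $x$ and $x'$ are multiples of $X$ and $Y$.

Then $Y=N_1+N_2$ for two monomials of a cluster containing a multiple of
$X$. So $X^2Y$, $XYX$ and $YX^2$ lie in the span of $N_1X^2$ and $N_2X^2$.
This contradicts Lemma~\ref{lem:three}.
\end{proof}

\appendix
\section{Quantum seeds}\label{app}

We use the definitions of \cite{BZ} and index matrices by the variables. A
quantum seed $\bs=(\bx,B)$ has a column $\mathbf b_x=(b_{yx})_y$ for each
mutable variable $x$. Write $\bx^{\mathbf c}$ for the normalized Laurent
monomials, and put $\hat x=\bx^{\mathbf b_x}$. Compatibility says that
$\hat x$ commutes with every variable other than $x$, and that
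$\hat xx=q^{\rho}x\hat x$ with $\rho>0$. The mutation of $x$ is
\[
x'=\bx^{-e_x+[\mathbf b_x]_+}+\bx^{-e_x+[-\mathbf b_x]_+}.
\]
If all cluster variables are homogeneous, then $\hat x$ has degree zero.

The algebra $\cU^{\loc}_\A(\bs)$ is the intersection of the quantum tori
over $\A$ of all seeds mutation equivalent to $\bs$. Its subalgebra
$\cU_\A(\bs)$ consists of the elements whose expansions contain no negative
power of a frozen variable. We use the following facts.
\begin{enumerate}
\item[(S1)] A Laurent polynomial in $\bx$ lies in $\cU^{\loc}_\A(\bs)$ if
and only if, for each mutable $x$ and each $n>0$, its component of
$x$-degree $-n$ equals $K(x')^n$ for a Laurent polynomial $K$ in
$\bx\setminus\{x\}$ \cite[Section~5]{BZ}. The lowest exponent of a frozen
variable in $(x')^n$ is zero. So the lowest exponent of a frozen variable
in an element of $\cU^{\loc}_\A(\bs)$ is the same in every seed.
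\item[(S2)] In a quantum torus, the Newton polytope of a product is the sum
of those of the factors. With (S1), this shows that a monomial in
$\K\otimes\cU_\A(\bs)$ has nonnegative exponents, and that cluster
variables are irreducible in this algebra. It also gives
$\cT_\bx\cap\Frac\cT_V=\cT_V$ for $V\subseteq\bx$.
\item[(S3)] Two mutation equivalent seeds that contain a given set of
variables are connected by mutations at the other variables
\cite{CaoLi}. This holds for quantum seeds because the quantum and
classical exchange graphs agree \cite[Theorem~6.1]{BZ}.
\end{enumerate}

For $V\subseteq\bx$, the \emph{restriction} $\bs|_V$ has variables $V$. A
variable is mutable in it if it is mutable in $\bs$ and its column is
supported in $V$. This is a quantum seed, and its mutations are mutations
of $\bs$.

\begin{lemma}\label{lem:restriction}
We have $\cU_\A(\bs)\cap\cT_V=\cU_\A(\bs|_V)$. Moreover, a quantum seed is
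determined by its variables and the algebra $\cU_\A(\bs)$.
\end{lemma}

\begin{proof}
Suppose that the column of $x\in V$ is not supported in $V$. By (S2), no
nonzero $K(x')^n$ with $n>0$ lies in $\cT_V$. So on $\cT_V$ the condition
(S1) for $x$ says that $x$ has no negative exponents. This proves the first
claim.

A variable $x$ is mutable exactly when $x^{-1}$ occurs in some element of
$\cU_\A(\bs)$. For two seeds with the same data, the two mutations of $x$
divide each other, by (S1). So the columns agree up to sign, and
compatibility fixes the sign.
\end{proof}

Following \cite{GLSS}, we define \emph{sink-recurrent} skew-symmetrizable
matrices inductively. The empty matrix is sink-recurrent, and the class is
closed under mutation. A matrix is sink-recurrent if it has an index $x$,
with $b_{xy}\ge0$ for all $y$, such that deleting $x$, and deleting $x$
together with its neighbors, both give sink-recurrent matrices. The next
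proof is a version of Muller's argument \cite{Muller}.

\begin{lemma}\label{lem:sink}
If the principal part of $B$ is sink-recurrent, then
$\cA^{\loc}_\A(\bs)=\cU^{\loc}_\A(\bs)$.
\end{lemma}

\begin{proof}
We allow principal parts $B_0\oplus0$ with $B_0$ sink-recurrent, and induct
on the size of $B_0$. If $B_0$ is empty, the seed is acyclic and the result
is in \cite[Section~7]{BZ}. Otherwise, mutate and choose $x$ as in the
definition. Write $\cA=\cA^{\loc}_\A(\bs)$, and let
$y\in\cU^{\loc}_\A(\bs)$.

Induction applies to the seed obtained by freezing $x$, and to the seed
obtained by freezing its mutable neighbors. So $y$ lies in the localized
cluster algebra of each. The mutable neighbors have positive exponents in
$\hat x^{-1}\in\cA$. Clearing denominators gives
$x^ny\in\cA$ and $\hat x^{-n}y\in\cA$ for large $n$.

By the exchange relation, $(x')^nx^n$ is a unit of $\cA$ times
$\varphi(\hat x^{-1})$, where $\varphi\in\A[T]$ has constant term $1$. So
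$\varphi(\hat x^{-1})y\in\cA$. Since $\varphi$ and $T^n$ generate the unit
ideal of $\A[T]$, we conclude that $y\in\cA$.
\end{proof}

\end{document}
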